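\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catt}{\ensuremath{\mathsf{CaTT}}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A Law for Every Tree:\\ Lower Bounds for Coherence in Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in any fully weak globular definition of $\omega$-category,
every non-linear planar tree with $n+1$ edges occurs inside the arity of an
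$n$-dimensional operation. A corresponding statement holds for the axioms of
weak $n$-categories, where it is witnessed by finite countermodels. It follows
that no such definition has size polynomial in $n$. The axioms must involve
$n^{\Omega(\log n)}$ variables in total; if each has polynomially many
variables, there are at least $2^{n^{1-o(1)}}$ of them; and if their arities
are as small as possible, their number grows at least like the Catalan numbers.
It also follows that the type theory \catt{} has no finite basis modulo
suspension, opposites and functorialisation. The proof turns an arbitrary
system of coherences into a free resolution over Joyal's category $\Theta$, by
strictifying one dimension at a time.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A weak higher category replaces the equations of a strict one by cells, and
these cells need laws of their own. The globular definitions of Grothendieck,
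Batanin, Leinster and Maltsiniotis~\cite{Gro,Bat98,Lei,Mal} ask for all
possible laws at once. This is concise, but does not tell us which laws are
needed. In low dimensions they have been listed by hand, from Mac Lane's
pentagon~\cite{Mac} to tricategories~\cite{GPS} and
tetracategories~\cite{Tri}, and the lists grow very quickly. Strict
$n$-categories, by contrast, need only $O(n^2)$ axioms. Is the growth
intrinsic, or would a better choice of axioms avoid it?

Proof assistants have made this a practical question. Benjamin, Markakis,
Offord, Sarti and Vicary~\cite{EH} construct Eckmann-Hilton witnesses in all
dimensions, by applying meta-operations such as suspension and
naturality~\cite{Nat} to explicit base cases. One may hope that a small stock
of coherences would generate all the others in this way. The homotopy
hypothesis, of which a proof has recently appeared~\cite{OAI}, says that the
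full stock is the right one for groupoids. It does not say how much of the
stock can be discarded.

In this paper we show that the growth is intrinsic. We identify, in each
dimension, an exponentially large family of shapes which every fully weak
globular definition must account for, however its operations and axioms are
chosen. To our knowledge, this gives the first superpolynomial lower bound on
the size of such definitions.

\subsection{Globular \texorpdfstring{$\omega$}{omega}-categories}

Each operation or axiom of a globular higher category has an \emph{arity},
which is the pasting diagram formed by its inputs. Pasting diagrams correspond
to rooted planar trees, and a tree with $e$ edges has $2e+1$ cells, or
\emph{variables}. The linear tree $D_n$ is a single $n$-cell with its
boundary. We write $[r](T_1,\dots,T_r)$ for the tree whose root has branches
$T_1,\dots,T_r$, and abbreviate it to $[r]$ when every branch is the point
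$\bullet$.

For example, there are eight trees with four edges and height at most two.
They are the arities of eight familiar axioms for bicategories:
\begin{center}
\begin{tabular}{ll}
$[4]$ & the pentagon\\
$[3]([1],\bullet,\bullet)$ and two others & naturality of the associator\\
$[2]([2],\bullet)$ and $[2](\bullet,[2])$ & whiskering preserves composition\\
$[1]([3])$ & associativity of vertical composition\\
$[2]([1],[1])$ & interchange
\end{tabular}
\end{center}

We say that a tree $U$ \emph{contains} $T$ if $T$ can be obtained from $U$ by
repeatedly deleting leaves. A law of arity $U$ then specialises to one of arity
$T$, by substituting identities for some inputs. One large law can therefore
do the work of many small ones, and a lower bound has to allow for this.

\subsection{Results}

Call a system of operations \emph{complete} if every coherence problem that it
can express over a pasting diagram has a solution built from the same
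operations. This is the usual contractibility condition. Our main result,
Theorem~\ref{thm:operations}, is the following.
\begin{quote}
\emph{In a complete system, every non-linear tree with $n+1$ edges is
contained in the arity of some $n$-dimensional operation.}
\end{quote}
The tree $[n+1]$ accounts for Stasheff's higher associativities~\cite{Sta}.
The tree $[2]([1],[1])$ accounts for the interchanger on which the
Eckmann-Hilton argument rests. More generally, two $j$-cells glued at a point
give a higher interchange law in dimension $2j-1$.

For weak $n$-categories, whose top-dimensional laws are equations,
Theorem~\ref{thm:equations} gives an independence statement.
\begin{quote}
\emph{Let $T$ have $n+2$ edges and height at most $n$. There is a finite
structure which satisfies every coherence equation whose arity does not
contain $T$, and which is not a weak $n$-category.}
\end{quote}
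Now suppose that weak $n$-categories are axiomatised by $N$ equations, whose
arities have at most $m$ edges. Corollary~\ref{cor:size} gives
\[
  Nm\;\ge\; n^{(1/4-o(1))\log_2 n},
  \qquad\qquad
  \log_2N\;\ge\;\bigl\lfloor n/2^{O(\sqrt{\log m})}\bigr\rfloor .
\]
The first bound counts only variables, so no abbreviation or sharing of
subterms can circumvent it. The second shows that axioms with polynomially many
variables must be almost exponentially numerous. For the least possible value
$m=n+2$ we obtain $N\ge\Cat_{n+2}-2n-2$, where $\Cat_e$ is the Catalan number.
For $n=1,\dots,5$ this is $1,8,34,122,417$.

These are necessary conditions only. We do not prove that one law for each tree
suffices, and we do not prove an exponential bound when arities are
unrestricted. The results concern fully weak definitions: arities are pasting
diagrams, and no equations are imposed below the top dimension. They do not
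cover semistrict theories such as that of~\cite{FRVR}, or groupoids.

\subsection{Type theory}

We use the language of the type theory \catt{} of Finster and
Mimram~\cite{FM}, which has a term constructor for every coherence problem. Its
models are the $\omega$-categories of Grothendieck-Maltsiniotis and
Batanin-Leinster~\cite{BFM,Ara,BMS,DFMRV}. Our results apply to every fragment
of \catt, and to every freely generated contractible globular operad;
presentations of globular operads are studied by Griffiths~\cite{Gri}. In
particular, Corollary~\ref{cor:basis} shows that no finite set of constructors
becomes complete when closed under suspension, opposites and functorialisation.

Bounding the number of axioms by homology is an idea that goes back to
Squier~\cite{Squ}. It has been developed for equational theories by Malbos and
Mimram~\cite{MM} and by Ikebuchi~\cite{Ike}, and for the coherence constraints
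of an operad by Markl and Shnider~\cite{MS}. Berger~\cite{Ber02,Ber07}
realises a tree with $e$ edges as an $e$-dimensional cell, and
Batanin~\cite{Bat07} indexes coherence cells for iterated loop spaces by trees.
These works suggest which laws to expect. The difficulty is to find those laws
in an \emph{arbitrary} complete system, which comes with no polytopes,
cylinders or chosen naturality cells.

\subsection{Technical approach}

The proof has four steps.

\paragraph{Step 1. Linearisation.}
We record which operations occur in a term, in the manner of a Fox derivative.
This gives a chain complex $C(X)$ for each algebra $X$, with one family of
generators for each operation. It is acyclic when $X$ is free on a tree.

\paragraph{Step 2. Strictification.}
We show that $C(T^*)$ is also acyclic, where $T^*$ is the free \emph{strict}
$\omega$-category on a tree. This is the main step, and the one which relies on
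completeness. We pass from the weak algebra to the strict one by descending
through the dimensions. In dimension $k$, two choices of lifts are compared
using a cylinder which doubles only the $k$-cells, and which can be covered by
larger pasting diagrams. The result is a homological, directed relative of
Henry's pushout conjecture~\cite{Hen}, proved for groupoids in~\cite{OAI}. Our
argument does not use that theorem.

\paragraph{Step 3. Detecting a tree.}
The complexes $C(T^*)$ now form a free resolution over $\Theta$, or an
\emph{integrator} in the terminology used by Hubert~\cite{Hub}. Comparison
with a simplicial resolution shows that a tree with $e$ edges must be contained
in a generator of degree $e$.

\paragraph{Step 4. Counting.}
Finally, we bound the size of a family of trees which contains all small trees.
Here we adapt the lower bound for universal trees known from parity
games~\cite{CDFJLP}.

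\section{CaTT and Previous Work}

Throughout, $\F$ is the field with two elements, and homology has coefficients
in $\F$. We keep signs for readability. For a globular set $X$, we write
$\F[X]$ for the complex with basis $X_k$ in degree $k$ and differential
$\partial^+-\partial^-$. Any two $0$-cells count as parallel.

\subsection{Pasting Contexts}

A tree $T=[r](T_1,\dots,T_r)$ determines a globular set, also written $T$. Its
objects are $0,\dots,r$, and its $(k+1)$-cells from $i-1$ to $i$ are the
$k$-cells of $T_i$. The $k$-cells fall into \emph{columns}, one for each node of
height $k$. A column is a sequence $x_0,\dots,x_s$ of parallel cells, with one
$(k+1)$-cell $x_{i-1}\to x_i$ for each child of the node.

The free strict $\omega$-category $T^*$ has the same objects as $T$. Its hom
from $p$ to $q$ is empty if $p>q$, and otherwise
\begin{equation}\label{eq:hom}
  T^*(p,q)=T_{p+1}^*\times\dots\times T_q^*,
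\end{equation}
with composition given by concatenation. The category $\Theta$ has trees as
objects and strict functors $R^*\to T^*$ as maps. A map
$\varphi:[s](R_1,\dots,R_s)\to[r](T_1,\dots,T_r)$ consists of a monotone map
$\varphi_0:[s]\to[r]$ and components~\cite{Ber07}
\begin{equation}\label{eq:wreath}
  \varphi_{ij}:R_i\to T_j\qquad\text{for }\varphi_0(i-1)<j\le\varphi_0(i).
\end{equation}
We write $\Theta_h$ for the full subcategory of trees of height at most $h$.

Every cell $c$ of $T^*$ is the total composite of a pasting diagram
$\supp(c)\subseteq T$, raised to the dimension of $c$ by identities. The support
of a composite is the union of the supports of its factors, and the support of a
cell contains those of its boundaries; see~\cite[Ch.~8]{Lei}. For a $k$-cell $c$
we let $\var(c)$ be the set of $k$-cells of $\supp(c)$. Thus $\var(c)=\{c\}$ for
$k=0$, and $\var(c_{p+1},\dots,c_q)$ is the disjoint union of the sets
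$\var(c_i)$.

\begin{lemma}\label{lem:trees}
Let $T$ be a tree.
\begin{enumerate}
\item[(a)] An identity cell has $\var=\varnothing$, and $\var$ takes composites
of $k$-cells to disjoint unions. The formula $\lambda(c)=\sum_{x\in\var(c)}x$
defines a chain map $\F[T^*]\to\F[T]$, and $\F[T]$ has the homology of a point.
\item[(b)] If $T$ has height at most $k$, then parallel $k$-cells of $T^*$ are
equal.
\item[(c)] Let $\varphi:R\to T$ be a map of $\Theta$, and $x$ a $k$-cell of $T$.
The $k$-cells $z$ of $R$ with $x\in\var\varphi(z)$ form a possibly empty
interval in a single column.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from~\eqref{eq:hom} by induction. For (c) with $k=0$,
the fibres of a monotone map are intervals. For $k>0$, the cell $x$ lies in a
branch $T_j$, and at most one $i$ has a component $\varphi_{ij}$
in~\eqref{eq:wreath}. All the cells $z$ in question lie in that $R_i$, and we
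apply the inductive hypothesis to $\varphi_{ij}$.
\end{proof}

\subsection{The Type Theory \texorpdfstring{\catt}{CaTT}}

We only need contexts which are globular sets. The following notions are
defined together, by induction on dimension.

\begin{definition}
A \emph{signature} $P$ consists of sets $P_n$ of \emph{constructors}, for
$n\ge1$. Each $g\in P_n$ has an \emph{arity}, which is a tree $U_g$ of height at
most $n$, and a \emph{type} $g^-\to g^+$. The type is a pair of parallel
$(n-1)$-terms over $U_g$ which is \emph{full}, meaning that the strict images
$|g^\pm|$ are the source and target of the $n$-dimensional total composite $c_g$
of $U_g$.

The \emph{terms} over a globular set $G$ form a globular set $F(G)$. An $n$-term
is a variable $x\in G_n$, or an expression $g[\tau]$ with $g\in P_n$ and
$\tau:U_g\to F(G)$ a globular map. The boundaries of $g[\tau]$ are obtained by
substituting $\tau$ into $g^\pm$. The \emph{strict image} $|t|\in G^*$ of a term
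is given by $|x|=x$ and $|g[\tau]|=|\tau|(c_g)$.
\end{definition}

The theory \catt{} is the signature with exactly one constructor of each full
type~\cite{BMS,DFMRV}. A \emph{fragment} of \catt{} is a set of its constructors
that includes all those occurring in the types of its members.

For a globular set $X$ and a tree $R$, let $X(R)$ be the set of globular maps
$R\to X$. An \emph{algebra} is a globular set $X$ with operations
$g_X:X(U_g)\to X_n$, for $g\in P_n$, whose boundaries are the values of the terms
$g^\pm$. The free algebra on $G$ is $F(G)$. Every strict $\omega$-category is an
algebra, and $|-|:F(G)\to G^*$ is an algebra map. Note that a term of dimension
at most $k$ involves only variables and constructors of dimension at most $k$.

\begin{definition}
A signature is \emph{complete in dimension $n$} if, for every tree $U$ of height
at most $n$ and every full pair $a,b$ of $(n-1)$-terms over $U$, there is a term
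$a\to b$ over $U$. It is \emph{$n$-complete} if this holds in dimensions
$1,\dots,n$, and \emph{complete} if it holds in all dimensions.
\end{definition}

\begin{lemma}\label{lem:lift}
Suppose that $P$ is complete in dimension $n$. Let $a,b$ be parallel
$(n-1)$-terms over a tree $T$, and let $c:|a|\to|b|$ be a cell of $T^*$. Then
there is a term $t:a\to b$ with $|t|=c$.
\end{lemma}
\begin{proof}
By induction on terms, every variable of a term lies in the support of its
strict image. So $a,b$ form a full pair over $\supp(c)$, and there is a term
$t:a\to b$ over $\supp(c)$. By Lemma~\ref{lem:trees}(b), $|t|=c$.
\end{proof}

\begin{definition}\label{def:ncat}
Let $P$ be an $n$-complete signature with no constructors above dimension $n$.
An \emph{$n$-algebra} is an algebra with no cells above dimension $n$. A
\emph{coherence equation} $(U,u,v)$ consists of a tree $U$ of height at most $n$,
its \emph{arity}, and parallel $n$-terms $u,v$ over $U$. It holds in $X$ if $u$
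and $v$ have the same value at every $\sigma\in X(U)$.

A \emph{weak $n$-category} is an $n$-algebra in which all coherence equations
hold. An \emph{axiomatisation} is a set of coherence equations such that every
$n$-algebra satisfying them is a weak $n$-category.
\end{definition}

\subsection{Meta-Operations}

The \emph{width} of the tree $[r](T_1,\dots,T_r)$ is $r$, and the width of a
constructor is that of its arity. A term \emph{uses} the constructors which occur
in it and, recursively, those which occur in their types.

\begin{definition}
An operation on terms of \catt{} is \emph{narrow} if, for every $w\ge2$, it takes
terms using only constructors of width at most $w$ to terms with the same
property.
\end{definition}

Suspension, opposites and functorialisation~\cite{Ben,BM} are narrow, as is
visible from the formulas recalled in~\cite[\S2.2]{EH}. Suspension produces
arities of width one. Opposites reverse the order of branches. Functorialisation
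attaches leaves to nodes of maximal height, which changes the width only for the
point.

\section{Linearisation and Strictification}

Fix a signature $P$. Let $\Theta_P$ be the category whose objects are trees and
whose maps $R\to T$ are the algebra maps $F(R)\to F(T)$. An algebra $X$ gives a
presheaf $R\mapsto X(R)$ on $\Theta_P$. We write $\|X\|$ for the nerve of its
category of elements $\Theta_P/X$. We call $X$ \emph{$n$-acyclic} if $\|X\|$ has
the homology of a point in degrees at most $n$.

A \emph{module} on a small category $\mathcal A$ is a covariant functor to
$\F$-vector spaces. It is \emph{free} if it is a direct sum of modules
$\F\mathcal A(R,-)$.

\subsection{Linearisation}

For an algebra $X$, let $K_n(X)$ have as basis the pairs $(g,\sigma)$ with
$g\in P_n$ and $\sigma\in X(U_g)$. In particular $K_0(X)=0$. Define a natural map
\[
  \varepsilon:K_n(X)\to\F[X]_n,\qquad
  \varepsilon(g,\sigma)=g_X(\sigma)-\sum_{x\in(U_g)_n}\sigma(x).
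\]
For a tree $T$, let $\ell:\F[F(T)]\to\F[T]$ be the chain map
$\ell(t)=\lambda|t|$.

\begin{lemma}\label{lem:linear}
The map $\varepsilon$ is an isomorphism from $K_n(F(T))$ onto the kernel of $\ell$
in degree $n$.
\end{lemma}
\begin{proof}
Each term other than a variable has a unique expression $g[\tau]$, and is larger
than all the terms $\tau(x)$. Hence the elements $\varepsilon(g,\tau)$, together
with the variables, form a basis of $\F[F(T)]_n$. The map $\ell$ fixes the
variables. The cell $|g[\tau]|$ is a composite of identities and of the cells
$|\tau(x)|$ for $x\in(U_g)_n$, each taken once. So $\ell\varepsilon=0$ by
Lemma~\ref{lem:trees}(a).
\end{proof}

Thus $K(F(T))$ is a chain complex, naturally in $T\in\Theta_P$. Each $K_n(F(-))$
is a free module, so its differential is given by linear combinations of maps of
$\Theta_P$. The same combinations define a differential on $K(X)$ for every
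algebra $X$, and $\varepsilon$ is a chain map. Let $C(X)$ be its mapping cone:
\begin{equation}\label{eq:cone}
  C_n(X)=\F[X]_n\oplus K_{n-1}(X),\qquad
  d(x,z)=(\partial x+\varepsilon z,\,-\partial z).
\end{equation}
It is augmented over $\F$ by sending each $0$-cell to $1$.

\begin{lemma}\label{lem:homology}
The complex $C(X)$ computes the homology of $\|X\|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:linear}, $C(F(T))$ is quasi-isomorphic to $\F[T]$, which has the
homology of a point. Since $X_n=X(D_n)$, the modules $C_n(F(-))$ are free. They
therefore resolve the constant module $\F$ on $\Theta_P$. By the Yoneda lemma,
$C(X)=\F[X(-)]\otimes_{\Theta_P}C(F(-))$, so its homology is
$\Tor^{\Theta_P}_*(\F[X(-)],\F)$. Computing these groups with the bar resolution
instead gives the chain complex of $\|X\|$.
\end{proof}

We will use the following standard properties of homotopy colimits~\cite{BK}.

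\begin{lemma}\label{lem:cover}
Let $(X_i)_{i\in I}$ be a small diagram of algebras.
\begin{enumerate}
\item[(a)] If every $X_i$ is $n$-acyclic, then the projection from
$\hocolim_i\|X_i\|$ to the nerve of $I$ is a homology isomorphism in degrees at
most $n$.
\item[(b)] Suppose given compatible maps $X_i\to Y$. Suppose that for every tree
$R$ and every $\tau\in Y(R)$, the category of pairs consisting of an index $i$ and
a lift of $\tau$ to $X_i(R)$ is contractible. Then $\hocolim_i\|X_i\|\to\|Y\|$ is
a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the spectral sequence $E^2_{pq}=H_p(I;H_q\|X_i\|)$. The
hypothesis of (b) says that $\hocolim_iX_i(R)\to Y(R)$ is a weak equivalence for
each $R$. Take the homotopy colimit over $R$, and exchange the two homotopy
colimits.
\end{proof}

\subsection{Partial Strictification}

\begin{definition}
Let $p:A\to B$ be an algebra map and $k\ge0$. The algebra $[A/B]_k$ agrees with
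$A$ in dimensions at most $k$. For $j>k$, its $j$-cells are the triples $(a,c,b)$,
where $a,b$ are parallel $k$-cells of $A$, and $c$ is a $j$-cell of $B$ with
$k$-source $p(a)$ and $k$-target $p(b)$. The $k$-source and $k$-target of the
triple are $a$ and $b$, and its higher boundaries are taken in $B$.

A constructor $g$ of dimension greater than $k$ acts on the middle component as in
$B$. The outer components are obtained by evaluating the $k$-source and $k$-target
of the term $g[\mathrm{id}]$ in $A$.
\end{definition}

An algebra map $Z\to[A/B]_k$ amounts to an algebra map $Z\to B$, together with a
lift to $A$ of its restriction to dimensions at most $k$. The lift must preserve
boundaries, and the constructors of those dimensions. All the maps constructed
below arise in this way.

For a tree $T$ we put
\[
  A_k(T)=[F(T)/T^*]_k .
\]
This algebra is weak up to dimension $k$ and strict above it. There are maps
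\[
  F(T)\to A_k(T)\to A_{k-1}(T)\to\dots\to A_0(T)=T^*.
\]

\begin{lemma}\label{lem:base}
The algebra $A_n(T)$ is $n$-acyclic.
\end{lemma}
\begin{proof}
The map $F(T)\to A_n(T)$ is bijective in dimensions at most $n$.
By~\eqref{eq:cone} it induces an isomorphism on $C_j$ for $j\le n$, and hence a
surjection on homology in those degrees. Now apply Lemma~\ref{lem:homology}.
\end{proof}

\subsection{Coloured Cylinders}

Fix $k\ge1$ and a tree $S$. Let $S'$ be the globular set obtained from $S$ by
discarding the cells above dimension $k$, and replacing each $k$-cell by two
parallel copies, \emph{coloured} $0$ and $1$. Forgetting colours gives a map
$F(S')\to S^*$, and we define
\[
  W(S)=[F(S')/S^*]_k .
\]
Colouring all $k$-dimensional variables alike gives two maps
$i_0,i_1:F(S)\to W(S)$. A map $\varphi:R\to S$ of $\Theta_P$ induces
$W(R)\to W(S)$. This lies over $|\varphi|$, agrees with $\varphi$ below dimension
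$k$, and sends the copy of $z\in R_k$ coloured $e$ to $i_e\varphi(z)$. So $W$ is a
functor on $\Theta_P$, and $i_0,i_1$ are natural.

\begin{lemma}\label{lem:labels}
Let $G$ be a globular set which agrees with $S$ below dimension $k$, and in which
each $x\in S_k$ is replaced by a set $G_x$ of parallel copies. A $k$-term over $G$
is the same as a $k$-term $t$ over $S$, together with an element of $G_x$ for each
$x\in\var|t|$.
\end{lemma}
\begin{proof}
This is clear for variables. For $t=g[\tau]$, the $k$-cells $y$ of $U_g$ are of
top dimension, so the terms $\tau(y)$ can be lifted to $G$ independently of one
another. By Lemma~\ref{lem:trees}(a), $\var|t|$ is the disjoint union of the sets
$\var|\tau(y)|$. The claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:cylinder}
If $A_k(T)$ is $n$-acyclic for every tree $T$, then $W(S)$ is $n$-acyclic for
every tree $S$.
\end{proposition}
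\begin{proof}
Let $\mathcal W$ be the category of non-empty words in the letters $0,1$, whose
morphisms are the letter-preserving monotone maps between sets of positions. It is
contractible, because of the natural maps $w\to w0\leftarrow0$. Put
$I=\prod_{x\in S_k}\mathcal W$.

For $w=(w_x)\in I$, let $S[w]$ be the pasting diagram obtained from $S$ by
replacing each $k$-cell $x$ by a chain of $k$-cells, one for each position in
$w_x$, joined by new $(k+1)$-cells. Old cells with target $x$ now end at the first
cell of the chain, and those with source $x$ start at the last. In the tree, this
inserts new leaves at height $k+1$.

Collapsing the chains gives a functor $S[w]^*\to S^*$, which is bijective below
dimension $k$. In the remaining dimensions:
\begin{enumerate}
\item[(i)] a $k$-cell of $S[w]^*$ is a $k$-cell $c$ of $S^*$, labelled by a
position in $w_x$ for each $x\in\var(c)$;
\item[(ii)] a higher cell is a cell of $S^*$ with such labellings of its
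$k$-source and $k$-target, where for each $x$ occurring in both, the source
position is at most the target position.
\end{enumerate}
Indeed, the construction also makes sense for $k=0$. There the objects are pairs
(object, position), ordered lexicographically, and the non-empty homs are those of
$S^*$; this gives (i) and (ii). The general case follows by induction on $k$
from~\eqref{eq:hom}. The same induction shows that a morphism $w\to w'$, acting on
labels, gives a functor $S[w]^*\to S[w']^*$ over $S^*$.

By Lemma~\ref{lem:labels}, the $k$-terms over $S[w]$ are $k$-terms over $S$
labelled by positions, and the $k$-cells of $W(S)$ are $k$-terms over $S$ labelled
by colours. Relabelling makes $w\mapsto A_k(S[w])$ a diagram of algebras on $I$.
Replacing each position by its letter gives compatible maps
\[
  A_k(S[w])\to W(S).
\]

We check the hypothesis of Lemma~\ref{lem:cover}(b). Let $\tau:R\to W(S)$ be a
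globular map, lying over $\varphi:R\to S^*$. For $x\in S_k$ put
\[
  R_x=\{z\in R_k: x\in\var\varphi(z)\}.
\]
By Lemma~\ref{lem:trees}(c), this is an interval in one column. Reading the colour
of $x$ in $\tau(z)$, as $z$ runs along $R_x$, gives a possibly empty word $v_x$.

A lift of $\tau$ to $A_k(S[w])$ chooses a position in $w_x$, of the correct
letter, for each $x$ and each $z\in R_x$. By (ii), the higher cells then lift in at
most one way. They do lift exactly when, for each $x$, the position does not
decrease along any $(k+1)$-cell between members of $R_x$. So a lift is a family of
letter-preserving monotone maps $v_x\to w_x$.

The category of lifts is therefore a product over $x$. The factor at $x$ is
$\mathcal W$ if $v_x$ is empty, and otherwise it is the coslice $v_x/\mathcal W$,
which has an initial object. All these factors are contractible. Hence
$\|W(S)\|\simeq\hocolim_{w\in I}\|A_k(S[w])\|$. Since $I$ is contractible,
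Lemma~\ref{lem:cover}(a) completes the proof.
\end{proof}

\subsection{Acyclicity of Strict Pasting Diagrams}

\begin{theorem}\label{thm:acyclic}
If $P$ is $n$-complete, then $T^*$ is $n$-acyclic for every tree $T$.
\end{theorem}
\begin{proof}
We show by downward induction on $k\le n$ that $A_k(T)$ is $n$-acyclic for all
$T$. The case $k=n$ is Lemma~\ref{lem:base}, and the case $k=0$ is the theorem.
Suppose that the claim holds for some $1\le k\le n$. Fix $T$, put $X=A_k(T)$ and
$Y=A_{k-1}(T)$, and let
\[
  X^{(j)}=X\times_Y\dots\times_YX\qquad(j+1\text{ factors}).
\]

\emph{Each $X^{(j)}$ is $n$-acyclic.} Write $Z=X^{(j)}$. It agrees with $X$ below
dimension $k$. Its $k$-cells are tuples of parallel $k$-terms with a common strict
image, and $Z=[Z/T^*]_k$. Let $\rho:Z\to X\to Z$ be the first projection followed
by the diagonal. This map is the identity below dimension $k$, and commutes with
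the map to $T^*$.

Given $\sigma:F(S)\to Z$, send the two copies of $x\in S_k$ to $\sigma(x)$ and
$\rho\sigma(x)$, and send lower cells to their images under $\sigma$. This defines
a map $F(S')\to Z$ lying over the functor $S^*\to T^*$ induced by $\sigma$. Since
$Z=[Z/T^*]_k$, we obtain
\[
  h_\sigma:W(S)\to Z,\qquad h_\sigma i_0=\sigma,\qquad h_\sigma i_1=\rho\sigma ,
\]
naturally in $(S,\sigma)\in\Theta_P/Z$. Taking homotopy colimits over
$\Theta_P/Z$ gives maps
\[
  \hocolim\|F(S)\|\;\overset{i_0,\,i_1}{\rightrightarrows}\;
  \hocolim\|W(S)\|\;\xrightarrow{\;h\;}\;\|Z\| .
\]
By Proposition~\ref{prop:cylinder} and Lemma~\ref{lem:cover}(a), the projection
from the middle term to the nerve of $\Theta_P/Z$ is a homology isomorphism in
degrees at most $n$. Its composites with $i_0$ and $i_1$ are equal, so $i_0$ and
$i_1$ agree on homology in those degrees.

The map $hi_0$ is a weak equivalence by Lemma~\ref{lem:cover}(b), because the
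factorisations $F(R)\to F(S)\to Z$ of a given map have an initial object. Also
$hi_1=\|\rho\|\circ hi_0$. Hence $\rho$ induces the identity on the homology of
$\|Z\|$ in degrees at most $n$. Since $\rho$ factors through the $n$-acyclic
algebra $X$, the algebra $Z$ is $n$-acyclic.

\emph{The algebra $Y$ is $n$-acyclic.} The map $X\to Y$ is bijective below
dimension $k$, and it is surjective in dimension $k$ by Lemma~\ref{lem:lift}. A
higher cell of $Y$ has a unique lift once lifts of its $k$-source and $k$-target
are chosen. So every $\tau\in Y(R)$ has a non-empty set $L$ of lifts to $X(R)$.

The $X^{(j)}$ form a simplicial algebra over $Y$, and the lifts of $\tau$ to it
form the contractible simplicial set $j\mapsto L^{j+1}$. By
Lemma~\ref{lem:cover}(b), $\|Y\|\simeq\hocolim_j\|X^{(j)}\|$. Since
$\Delta^{\mathrm{op}}$ is contractible, $Y$ is $n$-acyclic by
Lemma~\ref{lem:cover}(a).
\end{proof}

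\section{Independence of Coherence Laws}

Strict functors are algebra maps, so $S\mapsto C(S^*)$ is a complex of modules on
$\Theta$. Restrict it to $\Theta_n$. For $j\le n+1$ we then have
\begin{equation}\label{eq:free}
  C_j(S^*)=\F\Theta(D_{\min(j,n)},S)\;\oplus
  \bigoplus_{g\in P_{j-1}}\F\Theta(U_g,S),
\end{equation}
since all $(n+1)$-cells of $S^*$ are identities. These modules are free on
$\Theta_n$. If $P$ is $n$-complete, Theorem~\ref{thm:acyclic} and
Lemma~\ref{lem:homology} show that the sequence
\begin{equation}\label{eq:exact}
  C_{n+1}\to C_n\to\dots\to C_0\to\F\to0
\end{equation}
is exact. We first show that any such resolution must involve every tree. The
comparison uses the diagonal cosimplicial objects of $\Theta$;
compare~\cite{Ber07,CM}.

\begin{lemma}\label{lem:detect}
Let $T\in\Theta_h$ have $e\ge2$ edges. Let $L_{e-1}\to\dots\to L_0\to\F\to0$ be an
exact sequence of modules on $\Theta_h$, with each $L_j$ free. Then the kernel of
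$L_{e-1}\to L_{e-2}$ is not generated by its elements at trees which do not contain
$T$.
\end{lemma}
\begin{proof}
Call a map $\varphi$ of $\Theta$ a \emph{collapse} if $\varphi_0$ is surjective and,
recursively, all the components $\varphi_{ij}$ are collapses. There is a collapse
$U\to T$ exactly when $U$ contains $T$. If $\varphi\psi$ is a collapse then so is
$\varphi$, by induction on height. The maps into $T$ which are not collapses
therefore form a subpresheaf of $\Theta_h(-,T)$. Let $N_T$ be the quotient of
$\F\Theta_h(-,T)$ by their span.

Suppose that the kernel is generated as stated. Then $L$ extends to a free
resolution of $\F$ in which $L_e$ is a sum of modules $\F\Theta_h(U,-)$ with
$N_T(U)=0$. Hence $\Tor_e^{\Theta_h}(N_T,\F)=0$. We compute this group in another
way.

Define cosimplicial objects $B_h$ of $\Theta_h$ by
\[
  B_0[q]=\bullet,\qquad B_h[q]=[q](B_{h-1}[q],\dots,B_{h-1}[q]).
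\]
A monotone map $\alpha$ acts by $\alpha$ on objects, and by $B_{h-1}(\alpha)$ on
every component. For $S\in\Theta_h$, let $E_h(S)$ be the simplicial set
$q\mapsto\Theta(B_h[q],S)$. Then $E_0(\bullet)$ is a point. For $h>0$ and
$S=[r](S_1,\dots,S_r)$, formula~\eqref{eq:wreath} shows that $E_h(S)$ is the
diagonal of the bisimplicial set
\[
  (p,q)\;\longmapsto\coprod_{\beta:[p]\to[r]}\;
  \prod_{\beta(0)<j\le\beta(p)}E_{h-1}(S_j)_q .
\]
By induction these products are contractible, so $E_h(S)\simeq\Delta^r$ is
contractible. The chain complexes of the $E_h(S)$ thus form a free resolution of
$\F$ on $\Theta_h$.

Tensoring this resolution with $N_T$ gives the reduced chains of the pointed
simplicial set $Q(T)$, obtained from $E_h(T)$ by sending all simplices that are not
collapses to a base point. A simplex is a collapse when $\beta$ is surjective and
all its components are collapses. So $Q(\bullet)=S^0$, and
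\[
  Q([r](T_1,\dots,T_r))\cong
  (\Delta^r/\partial\Delta^r)\wedge Q(T_1)\wedge\dots\wedge Q(T_r).
\]
It follows that $Q(T)$ is a sphere of dimension $e$. Hence
$\Tor_e^{\Theta_h}(N_T,\F)\cong\F$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:operations}
Let $P$ be an $n$-complete signature, with $n\ge1$. Every non-linear tree with
$n+1$ edges is contained in the arity of some constructor of dimension $n$.
\end{theorem}
\begin{proof}
Such a tree $T$ has height at most $n$. By~\eqref{eq:free} and~\eqref{eq:exact}, the
kernel of $C_n\to C_{n-1}$ on $\Theta_n$ is generated by elements at $D_n$ and at
the trees $U_g$ with $g\in P_n$. By Lemma~\ref{lem:detect}, one of these trees
contains $T$. The linear tree $D_n$ does not.
\end{proof}

We now turn to equations. Let $P$ be as in Definition~\ref{def:ncat}, with
$n\ge1$. For a $j$-term $t$ over a tree $S$, Lemma~\ref{lem:linear} gives an element
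$\varepsilon^{-1}(t-\ell t)$ of $K_j(F(S))$. Write $\langle t\rangle$ for its image
in $K_j(S^*)$. Then $\langle x\rangle=0$ for variables, and
\begin{equation}\label{eq:fox}
  \langle g[\tau]\rangle=(g,|\tau|)+\sum_{x\in(U_g)_j}\langle\tau(x)\rangle,
  \qquad
  \partial\langle t\rangle=\langle\partial^+t\rangle-\langle\partial^-t\rangle .
\end{equation}
The \emph{class} of a coherence equation $(S,u,v)$ is
$\langle v\rangle-\langle u\rangle\in K_n(S^*)$.

\begin{lemma}\label{lem:classes}
For $S\in\Theta_n$, the kernel of $C_{n+1}(S^*)\to C_n(S^*)$ is
$\F[S^*]_{n+1}\oplus J(S)$, where $J(S)$ is the span of the classes of the coherence
equations of arity $S$.
\end{lemma}
\begin{proof}
The $(n+1)$-cells of $S^*$ are identities, so they are cycles.
By~\eqref{eq:cone}, it remains to identify $J(S)$ with the space of
$z\in K_n(S^*)$ satisfying $\varepsilon z=0$ and $\partial z=0$. Parallel $n$-terms
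$u,v$ over $S$ have $|u|=|v|$, by Lemma~\ref{lem:trees}(b). Since
$\varepsilon\langle u\rangle=|u|-\lambda|u|$, it follows from this
and~\eqref{eq:fox} that every class lies in that space.

Conversely, enlarge $P$ by one $(n+1)$-dimensional constructor of each full type.
The new signature is $(n+1)$-complete, and has the same $n$-terms and the same
$C_j(S^*)$ for $j\le n+1$. By Theorem~\ref{thm:acyclic}, the cycle $(0,z)$ is now a
boundary, so $z\in\partial K_{n+1}(S^*)$.

By Lemma~\ref{lem:lift}, each map $U_g\to S^*$ with $g\in P_{n+1}$ lifts to $F(S)$,
one cell at a time. The first formula of~\eqref{eq:fox} then shows that the
elements $\langle t\rangle$ span $K_{n+1}(S^*)$. By the second formula,
$\partial\langle t\rangle$ is the class of $(S,\partial^-t,\partial^+t)$.
\end{proof}

\begin{theorem}\label{thm:equations}
Let $T$ be a tree with $n+2$ edges and height at most $n$. There is a finite
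$n$-algebra which satisfies every coherence equation whose arity does not contain
$T$, but is not a weak $n$-category. In particular, every axiomatisation of weak
$n$-categories includes an equation whose arity contains $T$.
\end{theorem}
\begin{proof}
Let $M$ be the submodule of $J$ generated by the classes of the equations whose
arity does not contain $T$. The other summand in Lemma~\ref{lem:classes} is
generated at $D_n$, which does not contain $T$. By~\eqref{eq:exact} and
Lemma~\ref{lem:detect} with $e=n+2$, we have $M\ne J$. So there are a tree
$S\in\Theta_n$, a coherence equation $(S,u_0,v_0)$, and a linear form
$\gamma:K_n(S^*)\to\F$ which vanishes on $M(S)$ but not on the class of
$(S,u_0,v_0)$.

Define a finite $n$-algebra $X$ as follows. It agrees with $S^*$ below dimension
$n$, and $X_n=S^*_n\times\F$, with boundaries taken from the first factor. For
$\sigma\in X(U)$, let $\bar\sigma:U\to S^*$ be its projection, and let
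$a_\sigma(x)\in\F$ be the second coordinate of $\sigma(x)$ for $x\in U_n$. For
$g\in P_n$ put
\[
  g_X(\sigma)=\Bigl(g_{S^*}(\bar\sigma),\;\;
  \gamma(g,\bar\sigma)+\sum_{x\in(U_g)_n}a_\sigma(x)\Bigr).
\]
By~\eqref{eq:fox} and induction, the value at $\sigma$ of an $n$-term $t$ over $U$
is
\[
  \Bigl(\bar\sigma|t|,\;\;
  \gamma\bigl(\bar\sigma_*\langle t\rangle\bigr)+\sum_{x\in\var|t|}a_\sigma(x)\Bigr).
\]
The two sides of a coherence equation have the same strict image, and every map
$U\to S^*$ has the form $\bar\sigma$. So $(U,u,v)$ holds in $X$ exactly when
\[
  \gamma\bigl(\varphi_*(\langle v\rangle-\langle u\rangle)\bigr)=0
  \qquad\text{for all }\varphi:U\to S\text{ in }\Theta .
\]
This is true when $U$ does not contain $T$. It is false for $(S,u_0,v_0)$, on taking
$\varphi$ to be the identity.
\end{proof}

\begin{corollary}\label{cor:size}
Consider either the $n$-dimensional constructors of an $n$-complete signature, or
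the equations in an axiomatisation of weak $n$-categories. Suppose that there are
$N$ of them, and that their arities have at most $m$ edges.
\begin{enumerate}
\item[(a)] The arities have at least $n^{(1/4-o(1))\log_2n}$ edges in total, where
the $o(1)$ depends only on $n$.
\item[(b)] For an absolute constant $c$, we have
$\log_2N\ge\lfloor n/2^{c\sqrt{\log_2m}}\rfloor$. In particular, if $m$ is
polynomial in $n$ then $N\ge2^{n^{1-o(1)}}$.
\item[(c)] For constructors, $m\ge n+1$, and $m=n+1$ implies $N\ge\Cat_{n+1}-1$.
For equations, $m\ge n+2$, and $m=n+2$ implies $N\ge\Cat_{n+2}-2n-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
By adding leaves at the root, a tree with at most $n$ edges can be enlarged to a
non-linear tree with $n+1$ edges, and to a tree with $n+2$ edges and height at most
$n$. By Theorems~\ref{thm:operations} and~\ref{thm:equations}, it is therefore
contained in one of the arities. Parts (a) and (b) now follow from
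Proposition~\ref{prop:cover}.

For (c), a tree with at most $e$ edges contains no tree with $e$ edges other than
itself. There are $\Cat_e$ trees with $e$ edges. One of them is linear, and $2e-3$
of them have height $e-1$.
\end{proof}

\begin{corollary}\label{cor:basis}
Take finitely many terms of \catt, and close them under any family of narrow
operations, such as suspension, opposites and functorialisation. The fragment used
by the resulting terms is not complete.
\end{corollary}
\begin{proof}
All constructors of the fragment have width at most some $w\ge2$, so no arity
contains the tree $[w+1]$. By Theorem~\ref{thm:operations}, the fragment is not
even $w$-complete.
\end{proof}

\appendix
\section{Universal Trees}

Let $u(k)$ be the least number of edges of a tree which contains every tree with at
most $k$ edges. Superpolynomial bounds for quantities of this kind go back to
Gol'dberg and Livshits~\cite{GL}. The following proof is a shortened form of the
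argument of Czerwi\'nski et al.~\cite{CDFJLP}.

\begin{lemma}\label{lem:universal}
For $a\ge1$ we have $u(4^a)\ge\binom{2^a}{a}\ge2^{a^2-a\log_2a}$.
\end{lemma}
\begin{proof}
Call $U$ \emph{$(a,h)$-universal} if it contains every tree with at most $2^a$
leaves, all of height $h$. We claim that $U$ then has at least $\binom ha$ nodes of
height $h$. This is clear if $a=0$ or $h=0$.

Otherwise, for $i=1,2$, let $U_i$ be the subtree spanned by the root and the nodes
of height $h-1$ with at least $i$ children. Given a tree with at most $2^{a+1-i}$
leaves, all of height $h-1$, attach $i$ children to each leaf and embed the result
in $U$. This embeds the original tree in $U_i$. So $U_1$ is $(a,h-1)$-universal and
$U_2$ is $(a-1,h-1)$-universal. Counting first and second children, $U$ has at
least $\binom{h-1}{a}+\binom{h-1}{a-1}=\binom ha$ nodes of height $h$.

Finally, take $h=2^a$. The trees concerned then have at most $4^a$ edges.
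\end{proof}

\begin{proposition}\label{prop:cover}
Let $U_1,\dots,U_N$ be trees with at most $m$ edges, where $m\ge2$. Suppose that
every tree with at most $n$ edges is contained in one of them. Then they have at
least $n^{(1/4-o(1))\log_2n}$ edges in total, and
$\log_2N\ge\lfloor n/2^{c\sqrt{\log_2m}}\rfloor$ for an absolute constant $c$.
\end{proposition}
\begin{proof}
Identifying the roots of the $U_i$ gives a tree with at least $u(n)$ edges. The
first claim follows from Lemma~\ref{lem:universal} with
$a=\lfloor\frac12\log_2n\rfloor$.

For the second, use the same lemma to choose $k=4^a$, with $a=O(\sqrt{\log m})$, such
that $u(k)>2km$. Then $k+1\le2^{c\sqrt{\log_2m}}$ for an absolute constant $c$.

We claim that there is a non-empty set $\mathcal A$ of trees with at most $k$ edges,
such that no tree with at most $m$ edges contains more than half of the members of
$\mathcal A$. Suppose not. There are at most $4^k$ trees with at most $k$ edges. By
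repeatedly covering more than half of those that remain, we could cover them all
with $2k$ trees of at most $m$ edges. Identifying roots would give $u(k)\le2km$, a
contradiction.

Put $r=\lfloor n/(k+1)\rfloor$, and consider the $|\mathcal A|^r$ trees
$[r](R_1,\dots,R_r)$ with all $R_j\in\mathcal A$. Each has at most $n$ edges. Let
$U_i'$ be obtained by identifying the roots of the branches of $U_i$; it has at most
$m$ edges. If $U_i$ contains $[r](R_1,\dots,R_r)$, then $U_i'$ contains every $R_j$.
So $U_i$ contains at most $(|\mathcal A|/2)^r$ of these trees, and $N\ge2^r$.
\end{proof}

\end{document}
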